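\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\pp{{\mathfrak p}}
\def\capa{\mathop{\rm cap}}

\title{A Schinzel--Zassenhaus theorem for postcritically finite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\section{Overview}
If an algebraic integer has infinite orbit under a monic integral polynomial, then one of its conjugates escapes to infinity. We ask how slowly this can happen. Fix a number field $K$ and a monic polynomial $f\in\OO_K[z]$ of degree $d\geq 2$, with iterates $f^n$. A point is {\em wandering} if it is not preperiodic, and $f$ is {\em postcritically finite} if none of its critical points wander.

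Each embedding $\sigma$ of $K$, or of a larger number field, into $\C$ yields a complex polynomial $f_\sigma$, with {\em escape rate}
$$G_\sigma(z)=\lim_{n\to\infty}\frac{1}{d^n}\log\max(1,|f_\sigma^n(z)|).$$
For an algebraic integer $x$, we denote by
$$\lambda_1(x)\leq\lambda_2(x)\leq\lambda_\infty(x)$$
the mean, the root mean square, and the maximum of the numbers $G_\sigma(\sigma x)$, as $\sigma$ runs over all embeddings $K(x)\to\C$. These quantities are unchanged when $K(x)$ is enlarged, or when $x$ is replaced by a conjugate over $K$. They are multiplied by $d$ when $x$ is replaced by $f(x)$.

The first of them is the canonical height of $x$. The dynamical Lehmer conjecture \cite[Conjecture 3.25]{sil} predicts that $\lambda_1(x)\geq\kappa/[K(x):K]$ for all wandering $x$, where $\kappa>0$ depends only on $f$ and $K$. The same inequality for $\lambda_\infty$ is the {\em dynamical Schinzel--Zassenhaus conjecture}: see \cite{HS1} and \cite[Conjecture 1.2]{can}. For $f(z)=z^2$ these are the classical conjectures, the second of which was proved by Dimitrov \cite{dim}.

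From now on, $d$ is a power of a prime $p$. For a number field $L$, let $e_L$ be the largest ramification index over $\Q$ of a prime of $L$ above $p$. Let $s$ be the least positive integer such that
\begin{equation}\label{frob}
f^s(z)\equiv z^{d^s}\;\;\mbox{ and }\;\;a^{d^s}\equiv a\pmod{\pp}
\end{equation}
for every prime $\pp$ of $K$ above $p$ and every $a\in\OO_K$. By Lemma \ref{int} below, such an integer exists when $f$ is postcritically finite.

\begin{theorem}\label{main}
Let $f\in\OO_K[z]$ be monic and postcritically finite, of degree $d$ a power of $p$. Then every wandering algebraic integer $x$ satisfies
$$\lambda_\infty(x)\;\geq\;\lambda_2(x)\;\geq\;\frac{1}{e_K\,p^3d^{s+1}}\cdot\frac{1}{[K(x):K]}.$$
\end{theorem}

The dependence on $[K(x):K]$ is optimal, since passing to a preimage under $f^n$ divides $\lambda_\infty$ by $d^n$ and multiplies the degree by at most $d^n$. The constant involves only data above $p$. In particular, the complex geometry of the postcritical set does not enter.

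\begin{corollary}\label{uni}
The dynamical Schinzel--Zassenhaus conjecture holds for every postcritically finite polynomial $z^d+c$ of prime power degree, and in particular for every postcritically finite $z^2+c$.
\end{corollary}

\noindent{\bf Proof: } A relation $f^m(0)=f^n(0)$ with $m>n$ is a monic equation for $c$ over $\Z$. Thus Theorem \ref{main} applies, over any number field containing $c$. $\Box$

\bigskip
Up to a bounded number of iterations, we also learn how long one must wait to see that a point wanders.

\begin{corollary}\label{time}
Let $f$ be as in Theorem \ref{main}, and let $R$ be so large that every bounded orbit of every $f_\sigma$ lies in the disc $|z|\leq R$. There is a constant $n_0$ with the following property. If $x$ is an algebraic integer and $n\geq\log_d[K(x):K]+n_0$, then $x$ is preperiodic if and only if all conjugates of $f^n(x)$ over $\Q$ lie in this disc.
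\end{corollary}

\noindent{\bf Proof: } Necessity is clear. Let $M$ bound every $G_\sigma$ on the disc, and choose $n_0$ with $d^{n_0}>Me_Kp^3d^{s+1}$. If $x$ wanders, then $\lambda_\infty(f^n(x))>M$. $\Box$

\bigskip
At some cost in the constant, the degree of $x$ may be measured over an abelian extension. Let $g$ be the number of primes of $K$ above $p$.

\begin{theorem}\label{rel}
Let $f$ be as in Theorem \ref{main}, and let $L/K$ be a finite abelian extension. Then every wandering algebraic integer $x$ satisfies
$$\lambda_2(x)\;\geq\;\frac{1}{e_L\,p^3d\,(2d^s)^g}\cdot\frac{1}{[L(x):L]}.$$
\end{theorem}

\noindent In particular, one constant serves for all abelian extensions unramified above $p$, such as those generated by roots of unity of order prime to $p$.

Our concern is with maps which do not come from the multiplicative group. For these, the conjecture was first treated by Habegger and Schmidt \cite{HS1}. They proved it for $z^p+c$ when the critical point is periodic, and in some preperiodic cases, subject to a geometric condition on the postcritical set which they call the Quill Hypothesis and expect to be unnecessary. More recently, they proved it for centered, {\em hyperbolic}, postcritically finite polynomials of prime power degree with integral coefficients \cite{HS2}. Theorem \ref{main} needs neither the Quill Hypothesis nor hyperbolicity, and it replaces the maximum by the root mean square. For $z^2-1$ over $\Q$ it gives the constant $1/64$, where \cite{HS1} has about $0.007$. Cangini \cite{can} has proved a relative bound over $\Q^{\rm ab}$ for this last polynomial. Theorem \ref{rel} applies to every map in our class, but deteriorates with the ramification at $p$. In another direction, Mello \cite{mel} has obtained bounds of Dobrowolski type for $\lambda_1$ without assuming postcritical finiteness. Bounds of that type miss the conjectured order by an unbounded factor.

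The proof rests on the observation by which Epstein \cite{E}, extending an argument of Gleason, established rigidity and transversality in prime power degree. When the critical points are integral, $f$ reduces to a translate of Frobenius, and its derivative is divisible by $d$. The first property yields a congruence between the polynomial whose zeros are the conjugates of $x$ and the polynomial whose zeros are their images under $f^s$. The second property improves this congruence by a full factor of $d$ at each iteration. This is exactly the rate needed to offset any drop in the degree of $f^k(x)$. Following Dimitrov, we then extract a root of the quotient of the two polynomials and estimate its Hankel determinants. In \cite{dim} and \cite{HS1} the decisive saving comes from a complex place, where the root is continued into the filled Julia set, and this is the source of the Quill Hypothesis. We take the saving at $p$ instead. All we then need to know about the Julia set is that it is connected.

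We do not settle the conjecture for all polynomials. The congruence requires prime power degree. When a Julia set is disconnected, as for $z^2+1$, the root need not be single-valued outside it. Integrality of the coefficients is automatic above $p$ for monic centered postcritically finite polynomials \cite[Theorem 1]{E}, but it is a real restriction at other primes, as $z^3+\frac32z$ shows. The Appendix gives a partial result for some polynomials with an infinite critical orbit. The Lehmer conjecture itself remains out of reach, although the inequality $\lambda_2^2\leq\lambda_1\lambda_\infty$ shows that it holds, for our maps, on any set of wandering algebraic integers where $\lambda_\infty/\lambda_1$ is bounded.

\subsection*{Acknowledgments}
The auxiliary root is Dimitrov's idea \cite{dim}. Its adaptation to iteration is due to Habegger and Schmidt \cite{HS1,HS2}, who also use the reduction to Frobenius. That iteration deepens congruences is familiar from Coleman's norm operator \cite{col}, and is used by Mello \cite{mel,mel2}. The principle that $p$-adic continuation may replace complex continuation in a rationality criterion goes back to Dwork and Bertrandias: see \cite[Chapter 5]{ami}. Proposition \ref{hankel} is an instance of that principle.

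\section{Congruence}

We say that $f$ has {\em Frobenius shape} if $f(z)\equiv z^d+f(0)$ modulo every prime of $K$ above $p$. The following is in essence the computation of \cite[Lemma 1]{E}.

\begin{lemma}\label{int}
Recall that $f\in\OO_K[z]$ is monic and that $d$ is a power of $p$.
\begin{itemize}
\item If $f$ is postcritically finite, then $f'\in d\,\OO_K[z]$ and $f$ has Frobenius shape.
\item If $f$ has Frobenius shape, then (\ref{frob}) holds for some $s\geq 1$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof: } A preperiodic point is a zero of a monic polynomial $f^m-f^n$, hence an algebraic integer. If this applies to all the critical points $a_i$, then $f'/d=\prod(z-a_i)$ lies in $\OO_K[z]$. The coefficient $b_j$ of $z^j$ in $f$ therefore satisfies $jb_j\in d\,\OO_K$. For $0<j<d$, the power of $p$ dividing $j$ is less than $d$, so $b_j\in p\,\OO_K$.

If $f$ has Frobenius shape, then $f^n(z)\equiv z^{d^n}+f^n(0)\pmod{\pp}$ for all $n$, by induction. Both $f$ and $z\mapsto z^d$ permute each finite field $\OO_K/\pp$. Any common multiple $s$ of the orders of these permutations satisfies (\ref{frob}). $\Box$

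\bigskip
Let $L$ be a finite extension of $K$. For a monic polynomial $A=\prod_i(z-x_i)$ in $\OO_L[z]$, set
$$A_k=\prod_i\left(z-f^k(x_i)\right)\in\OO_L[z].$$
The operation $A\mapsto A_k$ is multiplicative, commutes with the automorphisms of $L$ over $K$, and satisfies $(A_k)_l=A_{k+l}$. If $A$ and $B$ are the minimal polynomials over $L$ of an algebraic integer $x$ and of $y=f^k(x)$, then
\begin{equation}\label{drop}
A_k=B^m,\;\;\mbox{ where }\;\;m=[L(x):L(y)].
\end{equation}
Assume (\ref{frob}). Since raising to the power $d^s$ is a ring homomorphism in characteristic $p$, we have
\begin{equation}\label{first}
A=\sum_j\alpha_jz^j\quad\Longrightarrow\quad A_s\equiv\sum_j\alpha_j^{d^s}z^j
\end{equation}
modulo every prime of $L$ above $p$. In particular, $A_s\equiv A$ modulo these primes when $L=K$.

In this section, $\nu$ denotes a valuation on $L$ with $\nu(p)=1$. For a polynomial or a formal series in $1/z$, it denotes the infimum of the valuations of the coefficients. The quotient of two monic polynomials of equal degree lies in $1+z^{-1}L[[z^{-1}]]$, and so has a formal logarithm.

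\begin{lemma}\label{gain}
Let $A,\tilde A\in\OO_L[z]$ be monic of the same degree, with $\nu(\tilde A-A)>0$. Then for every $k\geq 0$,
$$\nu\left(\log\frac{\tilde A_k}{A_k}\right)\geq k\,\nu(f')-\log_pe_L.$$
\end{lemma}

\noindent{\bf Proof: } Write $\tilde A/A=1+H$, so that $\nu(H)\geq 1/e_L$. Since $\log_pt\leq t$ for $t>0$, we have
$$\nu\left(\frac{H^n}{n}\right)\geq\frac{n}{e_L}-\log_pn\geq-\log_pe_L$$
for all $n\geq 1$. This proves the case $k=0$.

Let $x_i$ and $\tilde x_i$ be the zeros of $A$ and $\tilde A$, and consider the linear form
$$\Lambda(\varphi)=\sum_i\varphi(x_i)-\sum_i\varphi(\tilde x_i)$$
on $L[z]$. Expanding the logarithm of each linear factor gives
\begin{equation}\label{log}
\log\frac{\tilde A_k}{A_k}=\sum_{n=1}^\infty\Lambda(\varphi_{k,n})\,z^{-n},\;\;\mbox{ where }\;\;\varphi_{k,n}(z)=\frac{\left(f^k(z)\right)^n}{n}.
\end{equation}
The case $k=0$ thus says that $\nu(\Lambda(z^n))\geq\nu(n)-\log_pe_L$ for $n\geq1$. As $\Lambda(1)=0$, it follows by linearity that
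$$\nu(\Lambda(\varphi))\geq\nu(\varphi')-\log_pe_L$$
for every $\varphi\in L[z]$. By the chain rule,
$$\varphi_{k,n}'(z)=\left(f^k(z)\right)^{n-1}\prod_{j=0}^{k-1}f'(f^j(z)),$$
so $\nu(\varphi_{k,n}')\geq k\,\nu(f')$. The lemma now follows from (\ref{log}). $\Box$

\begin{lemma}\label{cube}
Let $A,\tilde A\in\OO_L[z]$ be monic of the same degree, and congruent modulo every prime of $L$ above $p$. Suppose that $A_k=B^m$ and $\tilde A_k=C^m$ for monic $B,C\in\OO_L[z]$, and that
\begin{equation}\label{enough}
k\,\nu(f')-\nu(m)\geq 3+\log_pe_L\;\;\mbox{ for every }\nu.
\end{equation}
Then $C-B\in p^3\OO_L[z]$.
\end{lemma}

\noindent{\bf Proof: } By Lemma \ref{gain}, the series $S=\log(C/B)=\frac1m\log(\tilde A_k/A_k)$ has $\nu(S)\geq 3$. Since $\nu(n!)\leq n-1$, we have $\nu(S^n/n!)\geq 3$ for all $n\geq 1$. Consequently, $C-B=B\,(\exp S-1)$ has valuation at least $3$, for every $\nu$. $\Box$

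\bigskip
In our application, $m$ will be the drop in degree (\ref{drop}), over which we have no control. The next lemma is where it matters that $f'$ is divisible by $d$, and not merely by the primes above $p$.

\begin{lemma}\label{choice}
Assume that $f$ is postcritically finite, and let $x$ be an algebraic integer. There exists $k$ such that $y=f^k(x)$ and $m=[L(x):L(y)]$ satisfy (\ref{enough}), and
$$[L(y):L]\,\lambda_2(y)\;\leq\;e_L\,p^3d\cdot[L(x):L]\,\lambda_2(x).$$
\end{lemma}

\noindent{\bf Proof: } Set $t_k=d^k/[L(x):L(f^k(x))]$. The denominators are nondecreasing and bounded, so $t_0=1$, $t_{k+1}\leq d\,t_k$ and $t_k\to\infty$. We may therefore choose $k$ with
$$e_L\,p^3\leq t_k<e_L\,p^3d.$$
By Lemma \ref{int}, $\nu(f')\geq\nu(d)=\log_pd$. As $\nu(m)\leq\log_pm$, the left side of (\ref{enough}) is at least $\log_pt_k\geq3+\log_pe_L$. Finally, $[L(y):L]\,\lambda_2(y)=t_k\,[L(x):L]\,\lambda_2(x)$. $\Box$

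\section{Capacity}

By a {\em hull} we mean a nonempty compact set $E\subset\C$ whose complement in the Riemann sphere is connected and simply connected. We write $\capa E$ for its logarithmic capacity. To a series $h=\sum_{j\geq 0}h_jz^{-j}$ we attach the Hankel determinants
$$\Delta_n(h)=\det\left(h_{a+b+1}\right)_{0\leq a,b<n}.$$
We use two classical facts.
\begin{itemize}
\item (Kronecker; see \cite[Chapter 5]{ami}.) If $\Delta_n(h)=0$ for all large $n$, then $h$ is a rational function.
\item (P\'olya \cite{pol}.) If $h$ is the expansion at $\infty$ of a function holomorphic on the complement of a hull $E$, then $\limsup\limits_{n\to\infty}|\Delta_n(h)|^{1/n^2}\leq\capa E$.
\end{itemize}

\begin{proposition}\label{hankel}
Let $B,C\in\OO_L[z]$ be monic of degree $N$, with $C-B\in p^3\OO_L[z]$, and suppose that $C/B$ has a simple pole. For each $\sigma:L\to\C$, let $E_\sigma$ be a hull containing the zeros of $\sigma(BC)$. Then
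$$\frac{1}{[L:\Q]}\sum_\sigma\log\capa E_\sigma\;\geq\;\frac{\log p}{N}.$$
\end{proposition}

\noindent{\bf Proof: } The numbers $c_j=p^{2j}\binom{1/p}{j}$ are integers. Indeed, they are integral at every prime other than $p$, and their valuation at $p$ is $j-\nu(j!)\geq 0$. Write $C=B+p^3U$, where $U\in\OO_L[z]$ has degree less than $N$. The binomial series
$$h=\left(\frac CB\right)^{1/p}=\sum_{j=0}^\infty c_j\,p^j\left(\frac UB\right)^j$$
then lies in $\OO_L[[z^{-1}]]$. It is not rational, because its $p$-th power has a simple pole. Thus $\Delta_n(h)\neq 0$ for infinitely many $n$.

For $\varphi\in\OO_L[z]$, let $\langle\varphi\rangle$ be the coefficient of $z^{-1}$ in $\varphi h$. If $\varphi\in B^i\OO_L[z]$, then the terms of $\varphi h$ with $j\leq i$ are polynomials, so $\langle\varphi\rangle\in p^{i+1}\OO_L$. Now set
$$i_a=\left\lfloor\frac aN\right\rfloor\;\;\mbox{ and }\;\;\psi_a=z^{a-Ni_a}B^{i_a}.$$
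Since $\psi_a$ is monic of degree $a$, row and column operations give
$$\Delta_n(h)=\det\left(\langle z^az^b\rangle\right)_{0\leq a,b<n}=\det\left(\langle\psi_a\psi_b\rangle\right)_{0\leq a,b<n}.$$
The $(a,b)$ entry on the right is divisible by $p^{i_a+i_b+1}$. Writing $n=Nq+r$ with $0\leq r<N$, we see that $\Delta_n(h)$ is divisible by $p$ to the power
$$\sum_{a=0}^{n-1}(2i_a+1)=Nq^2+r(2q+1)\geq\frac{n^2}{N}.$$
Taking norms, we obtain
$$\prod_\sigma|\sigma\Delta_n(h)|^{1/n^2}\geq p^{[L:\Q]/N}$$
for infinitely many $n$.

On the other hand, $\sigma(C/B)$ has neither zeros nor poles on the simply connected complement of $E_\sigma$. It therefore has a holomorphic $p$-th root there with value $1$ at $\infty$, and the expansion of this root is $\sigma(h)$. P\'olya's inequality yields $\prod_\sigma\capa E_\sigma\geq p^{[L:\Q]/N}$. $\Box$

\bigskip
Note that equality holds for $L=\Q$, $p=2$, $B=z$, $C=z-8$ and $E=[0,8]$. The hulls we shall use consist of a filled Julia set together with pieces of external rays.

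\begin{lemma}\label{rays}
Suppose that $f_\sigma$ has connected Julia set. Then any points $z_1,\ldots,z_n\in\C$ lie in a hull $E$ with
$$\log\capa E\leq\frac14\sum_{i=1}^nG_\sigma(z_i)^2.$$
\end{lemma}

\noindent{\bf Proof: } The B\"ottcher coordinate $\Phi$ maps the complement of the filled Julia set conformally onto $\{|w|>1\}$, with $\log|\Phi|=G_\sigma$: see \cite[Section 9]{mil}. Since $f_\sigma$ is monic, we may take $\Phi(z)/z\to 1$ at $\infty$. In particular, the filled Julia set is a hull of capacity $1$. Our set $E$ will contain it, so we may assume that $n\geq1$ and that $\delta_i=G_\sigma(z_i)>0$ for every $i$.

Let $S_i$ be the union of the closed unit disc and the segment $[0,\Phi(z_i)]$. After a rotation, $w\mapsto w+1/w$ maps the complement of $S_i$ conformally onto that of $[-2,2\cosh\delta_i]$. The capacity of a segment is a quarter of its length, so
$$\log\capa S_i=2\log\cosh\frac{\delta_i}{2}\leq\frac{\delta_i^2}{4}.$$
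The star-shaped set $S=\bigcup S_i$ is a hull. Hence $E=\C\setminus\Phi^{-1}(\C\setminus S)$ is a hull containing the $z_i$, and $\capa E=\capa S$.

It remains to see that $\log\capa S\leq\sum\log\capa S_i$. Let $\gamma$ and $\gamma_i$ be the Green's functions of $S$ and $S_i$ with pole at $\infty$, extended continuously by zero. On $|w|\geq 1$, set
$$u=\log|w|-\gamma\;\;\mbox{ and }\;\;u_i=\log|w|-\gamma_i.$$
Each $u_i$ is nonnegative, since $S_i$ contains the unit disc. A boundary point of $S$ lies in some $S_i$, and at that point $u=u_i$. Thus $\sum u_i-u$ is nonnegative on $\partial S$. It is harmonic outside $S$, including at $\infty$, where its value is $\sum\log\capa S_i-\log\capa S$. The minimum principle completes the proof. $\Box$

\begin{proposition}\label{square}
Suppose that every $f_\sigma$ has connected Julia set, and let $B,C$ be as in Proposition \ref{hankel}. Then, counting zeros with multiplicity,
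$$\sum_{(BC)(\zeta)=0}\lambda_2(\zeta)^2\;\geq\;\frac{4\log p}{N}.$$
\end{proposition}

\noindent{\bf Proof: } Computing each $\lambda_2(\zeta)$ in a splitting field of $BC$ over $L$, we find that the left side equals
$$\frac{1}{[L:\Q]}\sum_{\sigma:L\to\C}\;\sum_{\sigma(BC)(z)=0}G_\sigma(z)^2.$$
Now apply Proposition \ref{hankel} to the hulls supplied by Lemma \ref{rays}. $\Box$

\bigskip
If $f$ is postcritically finite, then so is every $f_\sigma$. These polynomials then have connected Julia sets \cite[Theorem 9.5]{mil}, so Proposition \ref{square} is available. Observe also that a wandering point $y$ is never conjugate over $K$ to $f^n(y)$ with $n\geq 1$. Otherwise, $f^n$ would map the finite set of conjugates of $y$ into itself.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}: } Take $L=K$, and choose $k$, $y$ and $m$ by Lemma \ref{choice}. Let $A$ and $B$ be the minimal polynomials of $x$ and $y$ over $K$, and set $N=[K(y):K]$, $\tilde A=A_s$ and $C=B_s$. By (\ref{first}), $\tilde A\equiv A$ modulo every prime above $p$. By (\ref{drop}), $A_k=B^m$ and $\tilde A_k=(A_k)_s=C^m$. Lemma \ref{cube} thus gives $C-B\in p^3\OO_K[z]$.

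The zeros of $B$ are the conjugates of $y$, and are simple, while the zeros of $C$ are conjugates of $f^s(y)$. Since $y$ wanders, it is a simple pole of $C/B$. By Proposition \ref{square},
$$N\,(1+d^{2s})\,\lambda_2(y)^2\geq\frac{4\log p}{N}.$$
As $1+d^{2s}\leq 2d^{2s}$ and $2\log p>1$, it follows that
\begin{equation}\label{end}
N\lambda_2(y)\geq d^{-s}.
\end{equation}
By Lemma \ref{choice}, the left side is at most $e_K\,p^3d\,[K(x):K]\,\lambda_2(x)$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{rel}: } Let $\pp_1,\ldots,\pp_g$ be the primes of $K$ above $p$. On the residue field of a prime of $L$ above $\pp_i$, the automorphism $a\mapsto a^{d^s}$ fixes $\OO_K/\pp_i$, so it is induced by some $\tau_i\in{\rm Gal}(L/K)$. Since this group is abelian, the same $\tau_i$ serves for every prime above $\pp_i$. By (\ref{first}), $Q_s\equiv\tau_i(Q)$ modulo these primes, for every monic $Q\in\OO_L[z]$.

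For $I\subseteq\{1,\ldots,g\}$, set $\tau_I=\prod_{i\notin I}\tau_i$. For monic $P\in\OO_L[z]$, set
$$P^+=\prod_{|I|\;{\rm even}}\tau_I\left(P_{s|I|}\right)\;\;\mbox{ and }\;\;P^-=\prod_{|I|\;{\rm odd}}\tau_I\left(P_{s|I|}\right).$$
Given $i\notin I$, the factors indexed by $I$ and by $I\cup\{i\}$ are $\tau_i(Q)$ and $Q_s$, where $Q=\tau_{I\cup\{i\}}(P_{s|I|})$. One occurs in $P^+$ and the other in $P^-$. Pairing the factors in this way for each $i$ in turn, we see that $P^+\equiv P^-$ modulo every prime of $L$ above $p$.

Choose $k$, $y$ and $m$ by Lemma \ref{choice}. Let $A$ and $B$ be the minimal polynomials of $x$ and $y$ over $L$, and set $N=[L(y):L]$. Then $(A^\pm)_k=(B^\pm)^m$, so $B^--B^+\in p^3\OO_L[z]$ by Lemma \ref{cube}. Both $B^+$ and $B^-$ have degree $2^{g-1}N$. The $N$ zeros of the factor indexed by $I$ are conjugate over $K$ to $f^{s|I|}(y)$. Hence the zeros of the factor indexed by $\emptyset$ are simple poles of $B^-/B^+$, and Proposition \ref{square} gives
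$$N\,(1+d^{2s})^g\,\lambda_2(y)^2\geq\frac{4\log p}{2^{g-1}N}.$$
Thus $N\lambda_2(y)\geq(2d^s)^{-g}$, and we conclude by Lemma \ref{choice}. $\Box$

\appendix
\section*{Appendix}

Frobenius shape and connectedness of every Julia set do not together force $f$ to be postcritically finite, since a critical point may escape at a place above $p$. For example, let $K=\Q(\sqrt3)$ and $f(z)=z^2+(1+\sqrt3)z$. This polynomial has Frobenius shape, because $1+\sqrt3$ generates the only prime above $2$. Both of its complex embeddings are conjugate by a translation to $z^2-\frac12$, whose critical orbit stays in $[-\frac12,0]$. That orbit is infinite, since $-\frac12$ is not an algebraic integer.

For such polynomials Lemma \ref{choice} is unavailable. However, a drop in degree does no harm when it is prime to $p$.

\begin{theorem}
Suppose that $f$ has Frobenius shape and that every $f_\sigma$ has connected Julia set. Set $k=\lceil e_K(3+\log_pe_K)\rceil$. If $x$ is a wandering algebraic integer and $[K(x):K]$ is prime to $p$, then
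$$\lambda_2(x)\geq\frac{1}{d^{k+s}}\cdot\frac{1}{[K(x):K]}.$$
\end{theorem}

\noindent{\bf Proof: } Set $y=f^k(x)$ and $m=[K(x):K(y)]$, so that $\nu(m)=0$. Since $f'$ vanishes modulo every prime above $p$, we have $\nu(f')\geq 1/e_K$. Thus (\ref{enough}) holds with $L=K$, and the proof of Theorem \ref{main} applies unchanged as far as (\ref{end}). It remains to note that $N\leq[K(x):K]$ and $\lambda_2(y)=d^k\lambda_2(x)$. $\Box$

\end{document}
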